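\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{question}{Question}

\def\galt{g_{\rm alt}}
\def\spn{{\rm spn}}
\def\rank{\operatorname{rank}}
\def\dist{\operatorname{dist}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\cP{\mathcal{P}}

\begin{document}
\title{Alternating genus of satellite knots and the warping span}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the alternating genus of a prime satellite knot from below, linearly in
the rank of the group of its companion and in the number of JSJ tori of the
companion. In particular, the alternating genus is unbounded on knots of
unknotting number one. The main tool is a maximum principle for group actions on
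trees. We also show, by Reidemeister moves, that the warping span takes the same
value on all non-alternating knots. This answers questions of Lowrance and of
Shimizu.
\end{abstract}
\maketitle

\section{Introduction}
Following Adams~\cite{Adams}, the \emph{alternating genus} $\galt(K)$ of a knot
$K$ is the least genus of a Heegaard surface of $S^3$ on which $K$ has an
alternating diagram whose complementary regions are all discs. Our main result
shows that for a satellite knot this genus controls the complexity of the
companion.

\begin{thm}\label{thm:main}
Let $K$ be a prime satellite knot with companion $C$, and let $g=\galt(K)$. Then
$g\geq 2$, the JSJ decomposition of the exterior of $C$ has at most $10g-8$ tori,
and
\[\rank\pi_1(S^3\setminus C)\leq 70g.\]

In particular, the $n$-th iterated Whitehead double $W_n$ of the figure-eight
knot, which has unknotting number one, satisfies
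\[\galt(W_n)\geq \frac{n+7}{10}\quad\text{for all } n\geq 1.\]
\end{thm}

Here the rank of a group is its minimal number of generators. The proof of
Theorem~\ref{thm:main} has two steps. The tori of the companion give an action of
the $\pi$-orbifold group of $K$ on a tree, and a maximum principle shows that each
of the two handlebodies sees only the minimal subtree of a group with $g$
generators. Poincar\'e duality then forces these subtrees to branch over every
piece of the companion. The amount of branching is limited by accessibility
theorems of Weidmann~\cite{WeidmannAcc,WeidmannRank}.
\\

We compare Theorem~\ref{thm:main} with earlier work. Menasco proved that a prime
alternating knot is not a satellite~\cite{Menasco}, and Adams extended this to
alternating genus one~\cite{Adams}. Together, these results are the inequality
$g\geq 2$, which we recover along the way. Lowrance~\cite{Lowrance} compared the
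alternating genus with other measures of the distance to alternating knots, among
them the Turaev genus and Kawauchi's alternation number~\cite{Kawauchi}, which is
the number of crossing changes needed to reach an alternating knot. Using
Whitehead doubles, he showed that the Turaev genus can exceed the alternation
number by any amount. For the alternating genus he had only an obstruction to
genus one, and he asked whether it takes arbitrarily large values at all.
Theorem~\ref{thm:main} shows that it does so already among knots of Seifert genus
one and alternation number one.

Ito gave a lower bound in terms of spanning surfaces~\cite{Ito}, which does not
use that the projection surface is a Heegaard surface. For
Theorem~\ref{thm:main} this hypothesis is essential, since a diagram drawn on the
boundary of a tubular neighbourhood of $C$ has genus one however complicated $C$
is.
\\

Lowrance's question concerns a second invariant as well. Travel along a knot
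diagram, adding $1$ at each overcrossing and subtracting $1$ at each
undercrossing. Shimizu's \emph{span} $\spn(K)$ is the difference between the
largest and the smallest value of this count, minimized over all planar diagrams
of $K$. She showed that $\spn(K)=0$ only for the unknot, that $\spn(K)=1$ exactly
for the non-trivial alternating knots, and that $\spn(K)$ is $2$ or $3$ for almost
alternating knots~\cite{Shimizu}. Lowrance rescaled the span to $(\spn-1)/2$,
extended it to links, and called it the \emph{warping span}. He asked whether it
can be arbitrarily large, and whether it is bounded above by the Turaev
genus~\cite{Lowrance}. Here the outcome is the opposite of that for the
alternating genus.

\begin{thm}\label{thm:span}
Every link has a diagram in which the count varies by at most $2$ along each
component. In particular, $\spn(K)=2$ for every non-alternating knot $K$.
Moreover, for all knots $K$ and $L$,
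\[\spn(K\#L)=\max\{\spn(K),\spn(L)\}.\]
\end{thm}

Thus the warping span never exceeds $\frac12$, and so it is bounded above by the
Turaev genus. The formula for connected sums answers the question at the end
of~\cite{Shimizu}.

\section{Lower bounds for the alternating genus}\label{sec:lower}
In this section $K$ is a prime satellite of a non-trivial knot $C$. Thus $K$ lies
in a tubular neighbourhood $N$ of $C$, is not contained in a ball in $N$, and is
not a core of $N$. Since $K$ is prime, every meridian disc of $N$ meets $K$ at
least twice. We write $X$ for the closure of $S^3\setminus N$.

Let $\mu$ be a meridian of $K$, and set
\[G=\pi_1(S^3\setminus K)/\langle\!\langle\mu^2\rangle\!\rangle,\qquad
G_N=\pi_1(N\setminus K)/\langle\!\langle\mu^2\rangle\!\rangle .\]
The group $G$ is the $\pi$-orbifold group of $K$. It contains $\pi_1(\Sigma)$ with
index two, where $\Sigma$ is the double cover of $S^3$ branched along $K$. The
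following lemma is well known.

\begin{lemma}\label{lem:inject}
The map $\pi_1(\partial N)\to G_N$ is injective, and $\Sigma$ is aspherical.
\end{lemma}
\begin{proof}
Let $\widetilde N\subset\Sigma$ be the preimage of $N$. Suppose that
$\partial\widetilde N$ is compressible in $\widetilde N$. By the equivariant loop
theorem~\cite{MeeksYau}, there is a compressing disc that is either disjoint from
its image under the covering involution, or invariant. In the second case the
involution is free on the boundary of the disc, so it has exactly one fixed point
in the disc. In both cases the disc projects to a meridian disc of $N$ meeting $K$
at most once, which is impossible. Hence a subgroup of finite index in
$\pi_1(\partial N)\cong\Z^2$ injects into $\pi_1(\widetilde N)\subset G_N$, and
therefore so does $\pi_1(\partial N)$ into $G_N$.

It follows that $G$ is the amalgamated product of $G_N$ and $\pi_1(X)$ along
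$\Z^2$, so $\pi_1(\Sigma)$ is infinite. As $K$ is prime, $\Sigma$ is
irreducible~\cite{KimTollefson}. By the sphere theorem it is aspherical.
\end{proof}

We refine this amalgamated product along the JSJ tori of $X$. The dual graph of
the JSJ decomposition is a tree. Each piece is hyperbolic, a torus knot exterior,
a cable space or a composing space, and the fibres of adjacent Seifert pieces have
different slopes on their common torus; see~\cite{Budney}. Let $M_0$ be the piece
that contains $\partial X$. Let $\cP$ be either the set of all pieces, or the set
of all pieces other than $M_0$, and assume that $\cP$ is not empty.

Cutting $S^3$ along the boundary tori of the pieces in $\cP$ presents $G$ as the
fundamental group of a tree of groups with edge groups $\Z^2$. There is one vertex
with group $\pi_1(M)$ for each $M\in\cP$, and one further vertex, corresponding to
$N$ or to $N\cup M_0$, whose group contains $\mu$. Let $T$ be the Bass--Serre
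tree. We call its vertices \emph{companion vertices} and \emph{root vertices},
accordingly.

\begin{lemma}\label{lem:tree}
The action of $G$ on $T$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{it:small} The stabilizers of two distinct edges at a companion vertex
intersect in a trivial or infinite cyclic group.
\item\label{it:root} For every edge $e$, both components of the complement of the
interior of $e$ contain root vertices.
\item\label{it:acyl} If $M_0$ is hyperbolic or $M_0\notin\cP$, then no non-trivial
element of $G$ fixes three consecutive edges.
\end{enumerate}
\end{lemma}
\begin{proof}
The edges at a companion vertex correspond to the boundary components of the
universal cover of the piece. For a hyperbolic piece, the stabilizers of two of
them intersect trivially. The Seifert pieces have orientable hyperbolic base
orbifolds, so there the intersection is generated by the regular fibre. This
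gives~\ref{it:small}.

For~\ref{it:root}, note that at each companion vertex at least two edges project
to the edge of $T/G$ that points towards the root, since a peripheral subgroup of
a piece is a proper subgroup. Starting from either end of $e$, we can thus follow
such edges, without using $e$ and without backtracking, until we reach a root
vertex.

Let $T^\circ$ be the tree obtained when $\cP$ consists of all pieces. An element
that fixes a path in $T^\circ$ with two adjacent companion vertices in its
interior is trivial. Indeed, otherwise both pieces would be Seifert fibred and the
element would be a power of both fibres. If $M_0$ is hyperbolic, an element that
fixes a path with a vertex over $M_0$ in its interior is also trivial. All
neighbours of a root vertex of $T^\circ$ lie over $M_0$, so~\ref{it:acyl} holds
for $T^\circ$ in this case. If $M_0\notin\cP$, then $T$ arises from $T^\circ$ by
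collapsing the edges over $\partial N$. An element that fixes three consecutive
edges of $T$ fixes the path they span in $T^\circ$. The ends of the middle edge
are adjacent companion vertices in the interior of this path, so the element is
trivial.
\end{proof}

Now let $D$ be an alternating diagram of $K$ on a Heegaard surface $F$ of genus
$g$, such that all regions of $F\setminus D$ are discs. We use Menasco's
decomposition~\cite{Menasco}, in its version for surfaces of higher
genus~\cite{HowiePurcell}. At each crossing, join the two strands of $K$ by a
vertical \emph{crossing arc}, and let $\Gamma$ be the union of $K$ and these arcs.
Each region of $D$ gives a disc attached to $\Gamma$. The complement of the
resulting $2$-complex $Y$ consists of the interiors of the two handlebodies $V_+$
and $V_-$ bounded by $F$.

Let $\widetilde\Sigma$ be the universal cover of $\Sigma$, and let
$p\colon\widetilde\Sigma\to S^3$ be the quotient by the action of $G$. We call the
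components of $p^{-1}(K)$ \emph{axes}. The group $G$ permutes them transitively.
For an axis $\ell$, let $r_\ell\in G$ be the half-turn about $\ell$; it is an
involution conjugate to $\mu$. Let $Z$ be the graph obtained from $p^{-1}(\Gamma)$
by collapsing each axis to a point. Its vertices are the axes, and its edges are
the lifts of the crossing arcs.

A \emph{chamber} is a component $U$ of $p^{-1}(S^3\setminus Y)$. It is a regular
cover of the interior of one of the handlebodies $V$. The deck group is the
stabilizer $H_U$ of $U$ in $G$. It is a quotient of $\pi_1(V)$, so
\[\rank H_U\leq g.\]
Extend the cover over $\partial V=F$, and let $D_U$ be the preimage of $D$. Then
$D_U/H_U=D$. The graph $D_U$ is connected, because $\pi_1(D)\to\pi_1(V)$ is
surjective.

Each edge of $D_U$ runs along an axis. Consider a crossing of $D_U$, with over and
under understood as seen from $U$. The two over-edges run along one axis $\ell$.
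The crossing arc is visible from $U$ on both sides of the overstrand, and these
two lifts differ by a meridian of the overstrand. They join $\ell$ to the axes of
the two under-edges, which are therefore of the form
\begin{equation}\label{eq:wirtinger}
\ell'\quad\text{and}\quad r_\ell\,\ell'.
\end{equation}
This is the Wirtinger relation. Let $Z_U\subset Z$ be the subgraph formed by these
axes and lifted arcs, for all crossings of $D_U$. It is connected and
$H_U$-invariant, it has finitely many $H_U$-orbits of edges, and it contains a
$G$-translate of every edge of $Z$.

\begin{lemma}\label{lem:cycles}
The graph $Z$ is connected, and $H_1(Z;\F_2)$ is generated by cycles each of which
lies in a single subgraph $Z_U$.
\end{lemma}
\begin{proof}
A handlebody is obtained from its boundary by attaching $2$-cells and a $3$-cell,
and the attaching loops of the $2$-cells can be homotoped into $D$. Hence, up to
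homotopy, $\widetilde\Sigma$ is obtained from $p^{-1}(\Gamma)$ by attaching lifts
of regions, lifts of these $2$-cells, and $3$-cells. Each $2$-cell is attached
along a loop that comes from a loop in some $D_U$. Since $\widetilde\Sigma$ is
simply connected, $p^{-1}(\Gamma)$ is connected and these loops generate its first
homology. Collapsing the axes is surjective on first homology.
\end{proof}

The involution $r_\ell$ fixes a root vertex of $T$. It fixes no edge, since edge
stabilizers are torsion-free. So it has a \emph{unique} fixed point
$x(\ell)\in T$. The map $x$ is $G$-equivariant, and its image is the set of root
vertices. By Lemma~\ref{lem:tree}\ref{it:root} it is not constant. We extend it to
a map $x\colon Z\to T$ by sending edges to geodesics, and we set
\[T_U=x(Z_U).\]
This is an $H_U$-invariant subtree with finite quotient.

If $x(\ell')\neq x(\ell)$, then the geodesics from $x(\ell)$ to $x(\ell')$ and to
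$x(r_\ell\ell')$ begin with different edges, as $r_\ell$ fixes no edge. At most
one of these edges points towards a given subtree. We record the consequence.
\begin{enumerate}[label=$(\ast)$]
\item\label{it:away} If $x(\ell')\neq x(\ell)$ and $S$ is a subtree that does not
contain $x(\ell)$, then the distance to $S$ increases strictly along at least one
of the geodesics from $x(\ell)$ to $x(\ell')$ and to $x(r_\ell\ell')$.
\end{enumerate}

The next proposition is the only place where we use that $D$ is alternating.
Arguments that pick an extremal label in an alternating diagram are familiar from
Fox colourings, and from the proofs by Boyer, Gordon and Watson~\cite{BGW} and by
Greene~\cite{Greene} that double branched covers of alternating links have
non-left-orderable groups. Here the labels lie in a tree.

\begin{prop}\label{prop:max}
For every chamber $U$, the tree $T_U$ has no proper non-empty $H_U$-invariant
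subtree.
\end{prop}
\begin{proof}
Let $S\subset T_U$ be a non-empty invariant subtree. Label an edge of $D_U$ that
runs along the axis $\ell$ by $\dist(x(\ell),S)$. The labels are $H_U$-invariant,
so they descend to the finitely many edges of $D$. Let $m$ be the largest label.
If $m=0$, then $S=T_U$. Suppose that $m>0$.

Let $E$ be the set of edges of $D$ with label $m$, and let $B$ be the set of
crossings at which an edge of $E$ passes over. By~\eqref{eq:wirtinger}
and~\ref{it:away}, at a crossing of $D_U$ that lies above $B$ the axes of all four
edges have the same image under $x$. In particular, all four edge ends at a
crossing in $B$ belong to edges of $E$.

Since $D$ is alternating, each edge has one over-end and one under-end. Counting
over-ends gives $|E|=2|B|$. So the $2|B|$ under-ends at the crossings in $B$
account for all under-ends of edges in $E$. Thus $E\cup B$ is a union of
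components of $D$, and hence is all of $D$.

It follows that $x$ maps every edge of $Z_U$ to a point. By equivariance it maps
every edge of $Z$ to a point. Since $Z$ is connected, $x$ is constant, which is a
contradiction.
\end{proof}

A \emph{turn} is an unordered pair of distinct edges of $T$ at a companion vertex.
An edge of $Z$ \emph{traverses} a turn if its image in $T$ contains both edges of
the turn. A \emph{branch vertex} of a subtree is a vertex of valence at least
three in that subtree. We call a turn at $w$ \emph{branched} if there is a chamber
$U$ such that $T_U$ contains the turn and has $w$ as a branch vertex.

The following proposition plays the role that the elimination of product regions
has in the finiteness theorem of Kneser and Haken.

\begin{prop}\label{prop:turns}
Every turn that is traversed by an edge of $Z$ is branched.
\end{prop}
\begin{proof}
Let $\Theta$ be the $G$-set of turns that are not branched, and let $\F_2[\Theta]$
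be the module of finite formal sums of its elements. For an edge $z$ of $Z$, let
$c(z)\in\F_2[\Theta]$ be the sum of the turns in $\Theta$ that $z$ traverses. This
is a $G$-equivariant cochain, and we have to show that it is zero.

First, $c$ vanishes on every cycle in a subgraph $Z_U$. Indeed, let
$\tau=\{e,e'\}\in\Theta$ be a turn at $w$ that is traversed by some edge of $Z_U$.
Then $w$ has valence two in $T_U$. The images of edges of $Z$ are geodesics
between root vertices, so an edge of $Z_U$ traverses $\tau$ exactly if its image
contains $e$. A closed path in a tree passes through $e$ an even number of times.

By Lemma~\ref{lem:cycles}, $c$ is therefore the coboundary of a function $f$ from
the set of axes to $\F_2[\Theta]$, which is unique up to a constant. For
$\gamma\in G$, the function $\ell\mapsto\gamma f(\gamma^{-1}\ell)$ has the same
coboundary, so it differs from $f$ by a constant $b(\gamma)\in\F_2[\Theta]$. The
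map $b$ is a $1$-cocycle. Put $\pi=\pi_1(\Sigma)$. Since $\Sigma$ is a closed
aspherical $3$-manifold, Poincar\'e duality and Shapiro's lemma give
\[H^1(\pi;\F_2[\Theta])\cong H_2(\pi;\F_2[\Theta])
\cong\bigoplus_{[\tau]\in\Theta/\pi}H_2(\pi_\tau;\F_2),\]
where $\pi_\tau$ is the stabilizer of $\tau$. This stabilizer is torsion-free, and
by Lemma~\ref{lem:tree}\ref{it:small} it has a cyclic subgroup of index at most
two. So it is trivial or infinite cyclic, and the right-hand side vanishes. After
adding a constant to $f$, we may thus assume that $f$ is $\pi$-equivariant.

There are finitely many $\pi$-orbits of axes. Hence there is a number $R$ such
that, for every $\ell$, all turns that occur in $f(\ell)$ lie at distance at most
$R$ from $x(\ell)$. Suppose that a turn $\tau$ at a vertex $w$ occurs in some
$f(\ell)$. Among such axes, choose $\ell$ so that $\dist(x(\ell),w)$ is maximal.
Note that $x(\ell)\neq w$, since $w$ is not a root vertex.

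As $Z$ is connected, $x$ is not constant and $G$ is transitive on axes, $\ell$ has
a neighbour $\ell'$ in $Z$ with $x(\ell')\neq x(\ell)$. The axis $r_\ell\ell'$ is
a neighbour of $\ell$ too. By~\ref{it:away}, we may therefore assume that the
geodesic from $x(\ell)$ to $x(\ell')$ leads away from $w$. Then the edge from
$\ell$ to $\ell'$ does not traverse $\tau$, so $\tau$ occurs in $f(\ell')$. This
contradicts the choice of $\ell$. We conclude that $f=0$, and so $c=0$.
\end{proof}

For a companion vertex $w$, we define a bipartite graph $\Lambda_w$. Its black
vertices are the edges of $T$ at $w$. Its white vertices are the chambers $U$ for
which $w$ is a branch vertex of $T_U$. We join $e$ to $U$ if $e\subset T_U$.

\begin{corollary}\label{cor:connected}
For every companion vertex $w$, the graph $\Lambda_w$ is connected and has a white
vertex. In particular, $g\geq2$.
\end{corollary}
\begin{proof}
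Let $e$ and $e'$ be distinct edges at $w$. By
Lemma~\ref{lem:tree}\ref{it:root}, there are axes $\ell$ and $\ell'$ such that
$x(\ell)$ and $x(\ell')$ lie in the components of $T\setminus\{w\}$ determined by
$e$ and $e'$, respectively. Join $\ell$ to $\ell'$ by a path in $Z$. Each edge of
this path either maps into one component of $T\setminus\{w\}$, or traverses a turn
at $w$. Such a turn is branched by Proposition~\ref{prop:turns}, so its two edges
have a common white neighbour. This gives a path from $e$ to $e'$ in $\Lambda_w$.

In particular, some $T_U$ has a branch vertex. A tree on which a cyclic group acts
minimally is a point or a line. By Proposition~\ref{prop:max}, $H_U$ is not
cyclic, so $g\geq 2$.
\end{proof}

It remains to bound the amount of branching. A graph of groups is \emph{minimal}
if its Bass--Serre tree has no proper invariant subtree. It is \emph{weakly
reduced} if it has no vertex of valence two at which both boundary monomorphisms
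are isomorphisms. We use the following two results, specialized to
$2$-acylindrical splittings. The first is \cite[Theorem~1]{WeidmannAcc}, and the
second is a weak form of the main theorem of~\cite{WeidmannRank}.

\begin{thm}[Weidmann]\label{thm:weidmann}
Let $\A$ be a finite minimal graph of groups with at least one edge, with vertex
groups $A_v$, edge groups $A_e$ and finitely generated fundamental group $H$.
Suppose that no non-trivial element of $H$ fixes three consecutive edges of the
Bass--Serre tree.
\begin{enumerate}[label=(\alph*)]
\item\label{it:edges} If $\A$ is weakly reduced, then it has at most
$5(\rank H-1)$ edges.
\item\label{it:rank} If all edge groups are non-trivial and finitely generated,
then
\[\sum_v\rank A_v-\sum_e\rank A_e\leq 5\rank H.\]
\end{enumerate}
\end{thm}

Part~\ref{it:rank} is needed only for the second inequality below.

\begin{prop}\label{prop:count}
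Suppose that $M_0$ is hyperbolic or that $M_0\notin\cP$. Then
\[|\cP|\leq 10g-8\qquad\text{and}\qquad
\sum_{M\in\cP}\rank\pi_1(M)\leq 70g-60.\]
\end{prop}
\begin{proof}
Choose chambers $U_+$ and $U_-$ over $V_+$ and $V_-$. Every chamber is a translate
of one of these two. Let $U=U_\pm$. If $T_U$ has no branch vertex, let $\A_\pm$ be
empty. Otherwise, erase from $T_U$ each vertex of valence two whose stabilizer in
$H_U$ fixes both adjacent edges, and merge these edges. Since $T_U/H_U$ is finite,
all points of $T_U$ lie within bounded distance of a branch vertex. So the result
is again a simplicial tree, on which $H_U$ acts without inversions. Let $\A_\pm$
be the quotient graph of groups.

It is weakly reduced by construction and minimal by Proposition~\ref{prop:max}. By
Lemma~\ref{lem:tree}\ref{it:acyl}, Theorem~\ref{thm:weidmann}\ref{it:edges}
applies. Hence $\A_\pm$ has at most $5g-5$ edges, and so at most $5g-4$ vertices.
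By Corollary~\ref{cor:connected}, each $M\in\cP$ is the image in $T/G$ of a branch
vertex of $T_{U_+}$ or of $T_{U_-}$, and thus of a vertex of $\A_+$ or $\A_-$.
This proves the first inequality.

Next, we bound the ranks of the vertex groups of $\A=\A_\pm$. Deleting the edges
with trivial group leaves connected graphs of groups $\A_j$. By Grushko's theorem,
$\sum_j\rank\pi_1(\A_j)\leq g$. If $\A_j$ is not minimal, it has a vertex of
valence one whose group equals that of the adjacent edge. Deleting this vertex and
this edge changes neither $\pi_1(\A_j)$ nor the left-hand side in
Theorem~\ref{thm:weidmann}\ref{it:rank}. So the inequality there holds for every
$\A_j$; for a single vertex it is trivial. All edge groups are subgroups of
$\Z^2$. Summing over $j$, we get
\begin{equation}\label{eq:vertexranks}
\sum_{v}\rank A_v\leq 5g+2(5g-5)=15g-10,
\end{equation}
where $v$ ranges over the vertices of $\A$.

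For $M\in\cP$, choose a vertex $w$ of $T$ over $M$. Its stabilizer is $\pi_1(M)$,
which acts on the connected graph $\Lambda_w$. Let $Q_M$ be the quotient graph.
The white vertices of $Q_M$ correspond bijectively to those vertices of $\A_+$ and
$\A_-$ that are represented by branch vertices over $M$, and the stabilizers are
the respective vertex groups. The edges of $Q_M$ correspond to the edge ends of
$\A_\pm$ at these vertices. The stabilizers of black vertices are isomorphic to
$\Z^2$.

Write $\beta_M$ and $\epsilon_M$ for the numbers of black vertices and of edges of
$Q_M$, and $\rho_M$ for the sum of the ranks of the groups at its white vertices.
A group that acts on a connected graph without inversions is a quotient of the
fundamental group of the quotient graph of groups~\cite[I.5.4]{Serre}. Since $Q_M$
has a white vertex, $b_1(Q_M)\leq\epsilon_M-\beta_M$. Since $Q_M$ is connected and
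bipartite, $\beta_M\leq\epsilon_M$. Therefore
\[\rank\pi_1(M)\leq\rho_M+2\beta_M+b_1(Q_M)\leq\rho_M+2\epsilon_M.\]
Together, $\A_+$ and $\A_-$ have at most $20g-20$ edge ends.
With~\eqref{eq:vertexranks}, this yields
\[\sum_{M\in\cP}\rank\pi_1(M)\leq 2(15g-10)+2(20g-20)=70g-60.\qedhere\]
\end{proof}

\section{Upper bounds for the warping span}\label{sec:upper}
We now turn to ordinary diagrams on $S^2$.

\begin{prop}\label{prop:pairs}
Every link has a diagram in which the crossings met along each component can be
grouped into consecutive pairs, each consisting of one overcrossing and one
undercrossing.
\end{prop}
\begin{proof}
Take a connected oriented diagram with at least one crossing, and colour its
regions black and white in checkerboard fashion. Call an edge \emph{marked} if it
has a black region on its left. Marked and unmarked edges alternate along each
component. The \emph{type} of an edge is one of $OO$, $OU$, $UO$ and $UU$,
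according to whether it passes over or under at its start and at its end. We call
a marked edge \emph{bad} if its type is $OO$ or $UU$. It suffices to find a
diagram without bad edges, since then the two ends of the marked edges form the
required pairs.

At each crossing, exactly one incoming and one outgoing edge are marked. We call
the second the \emph{successor} of the first. The two belong to different strands
of the crossing and bound a common corner. In particular, a marked edge ends with
$O$ exactly if its successor starts with $U$. Passing to the successor permutes
the marked edges. In a cycle of this permutation, as many edges start with $U$ as
end with $O$. So each cycle contains equally many edges of type $OO$ and of type
$UU$.

If there is a bad edge, there is thus a chain $e_0,e_1,\dots,e_j$ of distinct
marked edges, each the successor of the previous one, such that $e_0$ has type
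$OO$, the edges $e_1,\dots,e_{j-1}$ have type $UO$, and $e_j$ has type $UU$. Near
the corner between $e_0$ and $e_1$, push $e_0$ under $e_1$ by a second
Reidemeister move. Keep the colouring unchanged away from the move. Each of the two
edges is divided into three, of which the outer two are marked.

The marked parts of $e_0$ have types $OU$ and $UO$. The first marked part of $e_1$
has type $UO$. If $j=1$, the last part of $e_1$ has type $OU$, and the number of
bad edges has dropped by two. If $j>1$, the last part of $e_1$ has type $OO$ and
successor $e_2$. In this case the number of bad edges is unchanged, and we have a
chain as above with $j-1$ in place of $j$. So $j$ moves reduce the number of bad
edges by two, and we repeat this until none is left.
\end{proof}

\section{Proof of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Section~\ref{sec:lower} to a diagram that realizes $g=\galt(K)$. Taking
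for $\cP$ the set of all pieces, Corollary~\ref{cor:connected} gives $g\geq2$. If
$C$ is a torus knot, then $X$ has no JSJ tori and its group has rank two, so we
are done.

Otherwise, let $\cP$ be the set of all pieces if $M_0$ is hyperbolic, and the set
of all pieces other than $M_0$ if $M_0$ is Seifert fibred. The number of JSJ tori
of $X$ is one less than the number of pieces, so it is at most $|\cP|$. By
Proposition~\ref{prop:count}, it is at most $10g-8$.

Since the dual graph of the decomposition is a tree, $\pi_1(X)$ is generated by
the groups of the pieces. If $M_0$ is a cable space or a composing space, its
group is generated by the groups of the JSJ tori in its boundary and at most one
further element. These tori also bound pieces in $\cP$. Hence
Proposition~\ref{prop:count} gives $\rank\pi_1(X)\leq70g-59$.

Finally, let $W_0$ be the figure-eight knot. For $n\geq1$, the knot $W_n$ is a
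satellite of $W_{n-1}$, and it is prime because it has Seifert genus one. The JSJ
pieces of the exterior of $W_{n-1}$ are the exterior of $W_0$ and $n-1$ copies of
the exterior of the Whitehead link. So there are $n-1$ JSJ tori, and
$n-1\leq10\galt(W_n)-8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
In the diagram of Proposition~\ref{prop:pairs}, the count along a component
returns to the same value after each pair of crossings, and it differs from this
value by $1$ inside a pair. So it varies by at most $2$. For a non-alternating
knot, the span is at least $2$ by Shimizu's description of the values $0$ and $1$
recalled in the introduction. The formula for connected sums follows, because
$K\#L$ is trivial exactly if both summands are trivial, and it is alternating
exactly if both summands are alternating~\cite{Menasco}.
\end{proof}

\section{Perspectives}
Theorem~\ref{thm:main} also applies when the exterior of the companion has no JSJ
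tori. For example, for odd $k\geq3$ the pretzel knot $P(3,\dots,3)$ with $k$
columns has $3^k$ Fox $3$-colourings, so its group has rank at least $k$. Its
Whitehead doubles therefore have alternating genus at least $k/70$.

We have not tried to optimize the constants, and we have no matching upper bounds.
In particular, we do not know the true growth rate in our main example.

\begin{question}
Is $\galt(W_n)$ bounded above by a linear function of $n$?
\end{question}

The proof of Proposition~\ref{prop:count} assembles the group of each piece from
subgroups carried by the two handlebodies. A geometric version of this argument
might produce a Heegaard splitting of the exterior of the companion in place of a
generating set.

\begin{question}
Is the tunnel number of the companion of a prime satellite knot $K$ bounded above
by a linear function of $\galt(K)$?
\end{question}

\end{document}
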